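\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The differentiable center theorem for\\ manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed Riemannian or Finsler manifold without conjugate points
whose fundamental group has a center of rank $k$. We show that $M$ carries a
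Riemannian metric without conjugate points whose universal cover splits off
$\R^k$. In particular a finite cover of $M$ is diffeomorphic to $N\times T^k$,
where $N$ again has a metric without conjugate points.
\end{abstract}


\section{Introduction}

\subsection{Statement of Results}

A complete Riemannian or Finsler manifold has {\em no conjugate points} if no
nontrivial Jacobi field vanishes twice or, equivalently, if all geodesics of
the universal cover are minimizing. Our manifolds are connected and $C^\infty$.
Finsler metrics are smooth off the zero section and strongly convex, but need
not be reversible.

Let $M$ be a closed manifold of nonpositive curvature, and let $k$ be the rank
of the center of $\pi_1(M)$. The center theorem of Wolf and Lawson--Yau
(\cite{W}, \cite{LY}, see also \cite{E}) says that the universal cover of $M$
splits off $\R^k$, that $M$ is foliated by the flat orbits of an action of the
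torus $T^k$, and that a finite cover of $M$ is diffeomorphic to $N\times T^k$
with $N$ nonpositively curved. It has been asked whether this theorem extends
to manifolds without conjugate points, see Section 6 of \cite{D}.

We answer the part of this question which concerns the smooth manifold $M$, in
all dimensions and with no further hypothesis.

\begin{theorem} \label{thm:center}
Let $M$ be a closed Finsler manifold without conjugate points, and let $Z$ be a
central subgroup of $\Ga=\pi_1(M)$. Then $Z\cong\Z^k$ for some $k$, and $M$
carries a Riemannian metric $g'$ without conjugate points such that

(1) the universal cover of $(M,g')$ is a Riemannian product $Y\times\R^k$,

(2) every element of $\Ga$ is the product of an isometry of $Y$ and a
translation of $\R^k$,

(3) $Z$ acts trivially on $Y$ and as a lattice on $\R^k$.
\end{theorem}

Hence the torus $\R^k/Z$ acts isometrically on $(M,g')$ with flat, totally
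geodesic orbits of dimension $k$. Note also that if the center is nontrivial,
a Finsler metric without conjugate points yields a Riemannian one.

If $Z$ is a direct factor, then $M$ itself is a product.

\begin{theorem} \label{thm:product}
Let $M$ be a closed Finsler manifold without conjugate points, and assume
$\pi_1(M)=G\times\Z^k$ with $k\ge 1$. Then $M$ is diffeomorphic to
$N\times T^k$, where $N$ is a closed Riemannian manifold without conjugate
points. The diffeomorphism identifies $G$ with $\pi_1(N)$ and $\Z^k$ with
$\pi_1(T^k)$.
\end{theorem}

Throughout, the central or normal abelian subgroups under consideration are
assumed to be nontrivial.

\begin{corollary} \label{cor:cover}
Let $M$ be a closed Finsler manifold without conjugate points. If $\pi_1(M)$
has a normal abelian subgroup of rank $k\ge1$, then a finite cover of $M$ is
diffeomorphic to $N\times T^k$, where $N$ is a closed Riemannian manifold
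without conjugate points.
\end{corollary}

These results give obstructions which depend on the smooth structure.
Let $\al$ be the $KO$-valued index invariant of closed spin manifolds. Recall
that for $n\ge 9$, $n\equiv 1,2 \pmod 8$, there are exotic $n$-spheres $\Sigma$
with $\al(\Sigma)\ne0$, see \cite{H}.

\begin{corollary} \label{cor:exotic}
(1) Let $M$ and $M'$ be closed orientable Finsler $n$-manifolds without
conjugate points, both with fundamental group $G\times\Z^k$, where
$k\ge\max\{1,n-3\}$. Then $M$ and $M'$ are diffeomorphic.

(2) Let $\Sigma$ be an exotic $n$-sphere with $\al(\Sigma)\ne0$, and let $Q$ be
a closed $(n-1)$-manifold which has a spin structure with $\al(Q)=0$. Then every
Finsler metric on $(Q\times S^1)\#\Sigma$ has conjugate points.
\end{corollary}

For example, if $Q$ is a product of four closed orientable hyperbolic surfaces,
the manifold in (2) is homeomorphic to a nonpositively curved manifold.

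In the Finsler case one has to change the metric in Theorem \ref{thm:center},
as a torus with a non-Euclidean norm shows. If $M$ is given with a Riemannian
metric $g$, one may ask whether $g$ itself has the properties (1)--(3). This is
the isometric part of the question, and we do not settle it. We reduce it to an
equality of volumes.

\begin{theorem} \label{thm:volume}
Suppose that the given metric in Theorem \ref{thm:center} is a Riemannian
metric $g$. Then the metric $g'$ constructed in the proof satisfies
$\vol(M,g')\le\vol(M,g)$. Equality holds if and only if $g$ has the properties
(1)--(3), and in this case $g'=g$.
\end{theorem}

We also prove one statement about the geodesics of $g$. The closed geodesics
which represent a central element $z\ne1$ are the orbits of a unit vector field
$V$, see Section \ref{sec:central}. If $V$ is parallel, its angle with any
geodesic is constant. In general this holds up to a bounded factor.

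\begin{theorem} \label{thm:angle}
Let $(M,g)$ be a closed Riemannian manifold without conjugate points of
dimension at least two, and let $V$ be the vector field of a central element
$z\ne1$. There is a constant $C$ such that
$$\angle(\dot c(t),V)\le C\,\angle(\dot c(s),V)$$
for every unit speed geodesic $c$ and all $s,t\in\R$. In particular the
geodesic flow is neither topologically transitive nor ergodic.
\end{theorem}


\subsection{Outline of the main ideas, averaging versus convexity}

The axes of a central element $z$ fill the universal cover $X$, and their
Busemann function $b$ is smooth. This gives a diffeomorphism
$X\cong Y\times\R$. In the Riemannian case the metric takes the form
$g_t+dt^2$, where $g_t$ is a periodic family of metrics on $Y$. In nonpositive
curvature $b$ and $-b$ are convex. Hence $b$ is affine, $g_t$ does not depend
on $t$, and one continues by induction on $Y$.

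Without convexity this induction stops at the first step. There is no apparent
reason for any of the metrics $g_t$ to be free of conjugate points, or for the
flows of two central elements to commute.

We use instead the harmonic mean $h$ of the $g_t$, that is, we average the dual
metrics over a period. We show that every geodesic segment of $h$ is a limit of
projections of geodesics of $X$ which are almost tangent to the axes. We also
show that every competing curve in $Y$ can be lifted to $X$, with a suitable
oscillation, at no additional cost in the limit. Since the geodesics of $X$
minimize, so do those of $h$. The whole group $\Ga$ acts isometrically and
cocompactly on $(Y,h)$, and the induction goes through.


\subsection{Motivation and earlier work}

O'Sullivan \cite{OS} extended the center theorem to manifolds without focal
points, where Busemann functions are still convex. For $M=T^n$ the isometric
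statement without conjugate points is the Hopf conjecture, proved by Burago and
Ivanov \cite{BI}. We do not use their theorem.

For general $M$ the algebraic side is understood. Croke and Schroeder \cite{CS}
studied the Busemann functions of axes, and Ivanov and Kapovitch \cite{IK}
showed that centralizers in $\pi_1(M)$ virtually split. Such information does
not by itself split the manifold: there are closed aspherical manifolds with
nontrivial center and no circle action \cite{CWY}. Nor can one pass to a metric
of nonpositive curvature, since by \cite{O} such a metric need not exist.

The closest earlier results are those of Dibble \cite{D}, who proved splitting
theorems under additional assumptions on the central Busemann functions, such
as subharmonicity or convexity. The material of our Section \ref{sec:central}
is essentially known (\cite{B}, \cite{CS}, \cite{D}), and it already suffices
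to split off a single circle differentiably. What is new is the metric without
conjugate points on the other factor, and with it the case of higher rank.

The idea of averaging near a manifold filled with periodic orbits is taken from
Arcostanzo, Arnaud, Bolle and Zavidovique \cite{AABZ}. They study Tonelli
Hamiltonians without conjugate points on $T^*T^n$, and relate the flow near a
periodic invariant torus to the geodesic flow of a metric on $T^n$, which is
flat by \cite{BI}. The harmonic mean and the oscillating correction in Lemma
\ref{lem:competitor} are standard in one-dimensional homogenization. For exotic
smooth structures as obstructions to nonpositive curvature compare \cite{AF}.


\section{Central isometries} \label{sec:central}

Let $(X,F)$ be a simply connected Finsler manifold without conjugate points,
and let a group $\Ga$ act cocompactly on $X$ by diffeomorphisms preserving $F$.
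For the induction it is important that the action need not be proper or
faithful. We write $d(x,y)$ for the distance from $x$ to $y$.

By cocompactness all geodesics are defined on $\R$. The map $\exp_x$ is a local
diffeomorphism, and by the Gauss lemma the lift of a compact smooth path stays
in a bounded subset of $T_xX$. Hence $\exp_x$ is a covering, and therefore
bijective. Thus any two points are joined by a unique geodesic, this geodesic
is minimizing, and off the diagonal its length and its initial direction depend
smoothly on the endpoints.

In this and the next two sections, $z$ is a central element of $\Ga$ which does
not act as the identity. An {\em axis} of $z$ is a unit speed geodesic $c$ with
$zc(t)=c(t+L)$ for some $L>0$ and all $t$. The following argument is due to
Busemann (\cite{B}, Section 32).

\begin{lemma} \label{lem:axes}
The function $d(x,zx)$ is a positive constant $L$, and every point of $X$ lies
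on an axis of $z$.
\end{lemma}

\begin{proof}
The function is $\Ga$-invariant, so it has a maximum $L>0$ at some point $x_0$.
Let $c$ be the geodesic with $c(0)=x_0$ and $c(L)=zx_0$, and let $y=c(2L)$. Then
$$2L=d(zx_0,zy)\le d(zx_0,y)+d(y,zy)\le 2L.$$
Hence $y$ lies on the geodesic $zc$ from $zx_0$ to $zy$, and $y=zc(L)$. The
geodesics $zc(t)$ and $c(t+L)$ agree for $t=0$ and $t=L$. So they coincide, and
$c$ is an axis. For $x\in X$ and $j\ge1$ we now have
$$jL=d(x_0,z^jx_0)\le d(x_0,x)+j\,d(x,zx)+d(x,x_0).$$
Therefore $d(x,zx)\ge L$. Thus every point is a maximum point, and the first
part of the proof applies to it.
\end{proof}

Let $V(x)$ be the unit initial vector of the geodesic from $x$ to $zx$. The
field $V$ is smooth and $\Ga$-invariant. Its flow $\psi_t$ has the axes as
orbits, commutes with $\Ga$, and satisfies $\psi_L=z$. Let $\omega_x$ be the
differential of the norm $F|_{T_xX}$ at the vector $V(x)$. Then $\omega$ is a
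smooth $\Ga$-invariant $1$-form.

\begin{lemma} \label{lem:busemann}
There is a smooth function $b:X\to\R$ with $db=\omega$ and $b(\psi_tx)=b(x)+t$.
\end{lemma}

\begin{proof}
Let $c$ be an axis. The function $t\mapsto t-d(x,c(t))$ is nondecreasing, and
for $t\ge0$ it is at most $d(c(0),x)$. Let $b(x)$ be its limit for
$t\to\infty$. Then
$$b(y)-b(x)\le d(x,y)\qquad\mbox{and}\qquad b(zx)=b(x)+L.$$
Together these imply $b(\psi_tx)=b(x)+t$ for all $x$ and $t$. Consequently
$$b(x)+1-d(y,\psi_1x)\;\le\; b(y)\;\le\; b(x)-1+d(\psi_{-1}x,y),$$
with equality on both sides for $y=x$. Both bounds are smooth in $y$ near $x$.
Hence $b$ is differentiable at $x$, and by the first variation formula its
differential is $\omega_x$. Since $\omega$ is smooth, so is $b$.
\end{proof}

Let $Y=b^{-1}(0)$. We identify $Y\times\R$ with $X$ by the diffeomorphism
$(y,t)\mapsto\psi_ty$. Then $V=\partial_t$ and $\omega=dt$, and $Y$ is simply
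connected. Since $\Ga$ preserves $V$ and $\omega$, it acts by
\begin{equation} \label{eqn:action}
\ga(y,t)=(\bar\ga y,\;t+\chi(\ga)),
\end{equation}
where $\ga\mapsto\bar\ga$ is a smooth cocompact action on $Y$ and
$\chi:\Ga\to\R$ is a homomorphism. The element $z$ acts trivially on $Y$, and
$\chi(z)=L$.


\section{The averaged metric} \label{sec:metric}

For $w\in T_yY$ put
$$\cL(t,y,w)=F_{(y,t)}(w+\partial_t)-1.$$
This function is smooth and $L$-periodic in $t$. It vanishes at $w=0$, and so
does its $w$-derivative, because $\omega=dt$. The Hessian of $F|_{T_xX}$ at a
vector $v\ne0$ is positive semidefinite with kernel $\R v$. Since
$w+\partial_t$ is not tangent to $Y$, the $w$-Hessian of $\cL$ is positive
definite everywhere. Let $g_t$ be this Hessian at $w=0$, so that
$$\cL(t,y,w)=\tfrac12\,g_t(w,w)+O(|w|^3).$$
The $g_t$ form a smooth $L$-periodic family of Riemannian metrics on $Y$. If
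$F$ is Riemannian, then $V$ is orthogonal to $\ker\omega$, and the metric of
$X$ is $g_t+dt^2$.

We denote dual metrics on $T^*Y$ by a star.

\begin{definition}
The {\em averaged metric} is the Riemannian metric $h$ on $Y$ with
$$h^*=\frac1L\int_0^L g_t^*\,dt.$$
\end{definition}

By (\ref{eqn:action}) the map $\bar\ga$ is an isometry from $g_t$ to
$g_{t+\chi(\ga)}$. Hence $\Ga$ acts on $(Y,h)$ by isometries. As the action is
cocompact, $h$ is complete. The main step of the paper is the following.

\begin{proposition} \label{prop:main}
The averaged metric has no conjugate points.
\end{proposition}

To prepare the proof we rescale. Let $K(t,y,p)$ be the Legendre transform of
$\cL$ with respect to $w$. It is smooth and $L$-periodic in $t$ on an open
neighborhood of $\{p=0\}$ in $\R\times T^*Y$, and
$K=\frac12g_t^*(p,p)+O(|p|^3)$. For $\ep>0$ the functions
$$\cL_\ep(t,y,w)=\ep^{-2}\cL(t,y,\ep w),\qquad
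K_\ep(t,y,p)=\ep^{-2}K(t,y,\ep p)$$
are again Legendre transforms of each other. On a given compact subset of
$T^*Y$ the function $K_\ep$ is defined for all $t$ once $\ep$ is small. By
Taylor's formula both families extend smoothly to $\ep=0$, with
$$\cL_0=\tfrac12\,g_t(w,w),\qquad K_0=\tfrac12\,g_t^*(p,p).$$

For a smooth curve $\sigma:[0,1]\to Y$ let
$$A_\ep(\sigma)=\int_0^1\cL_\ep\big(s/\ep,\sigma(s),\sigma'(s)\big)\,ds,
\qquad E(\sigma)=\frac12\int_0^1h(\sigma',\sigma')\,ds.$$

\begin{lemma} \label{lem:minimal}
Every extremal of $A_\ep$ minimizes $A_\ep$ among the smooth curves with the
same endpoints.
\end{lemma}

\begin{proof}
The graph $s\mapsto(\sigma(s),s/\ep)$ has velocity
$\ep^{-1}(\ep\sigma'+\partial_t)$. So its length in $X$ is
$$\ep^{-1}+\ep A_\ep(\sigma).$$
A curve with the same endpoints which is $C^1$-close to a graph is again a
graph, up to reparameterization. Hence the graph of an extremal is a critical
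point of the length. It is therefore a reparameterized geodesic of $X$, and
thus minimizing.
\end{proof}


\section{Geodesics of the averaged metric} \label{sec:geodesics}

We use the following elementary fact several times. Let $f_\ep(t,u)$ be
continuous in $(\ep,t,u)$ and $L$-periodic in $t$, where $u$ ranges over a
compact metric space. Let $\bar f(u)$ be the mean of $f_0(\cdot,u)$ over a
period. If continuous curves $u_\ep$ converge uniformly on $[0,1]$ to $u$ as
$\ep\to0$, then for $s\in[0,1]$
\begin{equation} \label{eqn:mean}
\int_0^s f_\ep\big(r/\ep,u_\ep(r)\big)\,dr\;\longrightarrow\;
\int_0^s\bar f(u(r))\,dr.
\end{equation}
Indeed, by uniform continuity one may replace $f_\ep$ by $f_0$, and $u_\ep$ by
a fixed step function close to $u$. For step functions the claim is clear.

\begin{lemma} \label{lem:extremal}
Let $y:[0,1]\to Y$ be a geodesic of $h$. For small $\ep$ there are extremals
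$y_\ep$ of $A_\ep$ with $y_\ep(0)=y(0)$, such that $y_\ep\to y$ uniformly and
$A_\ep(y_\ep)\to E(y)$.
\end{lemma}

\begin{proof}
Let $W_\ep(t,\cdot)$ be the Hamiltonian vector field of $K_\ep(t,\cdot)$. The
Hamiltonian field depends linearly on the Hamiltonian. So the mean $\bar W$ of
$W_0$ over a period is the Hamiltonian field of $\frac12h^*(p,p)$, and
$u=(y,h(y',\cdot))$ is an integral curve of $\bar W$.

Choose a smooth function $\eta$ on $T^*Y$ with compact support which equals $1$
on a neighborhood of the image of $u$. For small $\ep$ let
$u_\ep=(y_\ep,p_\ep)$ solve
$$u_\ep'(s)=\eta(u_\ep(s))\,W_\ep\big(s/\ep,u_\ep(s)\big),\qquad u_\ep(0)=u(0).$$
These curves are defined on $[0,1]$, stay in a compact set, and are uniformly
Lipschitz. Let $v$ be the uniform limit of a subsequence with $\ep\to0$. For
every smooth function $\phi$ on $T^*Y$, formula (\ref{eqn:mean}) gives
$$\phi(v(s))-\phi(v(0))=\int_0^s d\phi(\eta\bar W)(v(r))\,dr.$$
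Thus $v$ is the integral curve of $\eta\bar W$ starting at $u(0)$, that is,
$v=u$. By the Arzel\`a--Ascoli theorem $u_\ep\to u$ uniformly.

For small $\ep$ we therefore have $\eta=1$ along $u_\ep$. Then $u_\ep$ solves
Hamilton's equations, and $y_\ep$ is an extremal of $A_\ep$. Its action is the
integral of $p\cdot\partial_pK_\ep-K_\ep$ along $(s/\ep,u_\ep(s))$. For $\ep=0$
this function equals $\frac12g_t^*(p,p)$, whose mean is $\frac12h^*(p,p)$. So
$A_\ep(y_\ep)\to E(y)$ by (\ref{eqn:mean}).
\end{proof}

\begin{lemma} \label{lem:competitor}
Let $\sigma:[0,1]\to Y$ be a smooth curve, and let $x_\ep\to\sigma(1)$. For
small $\ep$ there are smooth curves $\sigma_\ep$ from $\sigma(0)$ to $x_\ep$
with $A_\ep(\sigma_\ep)\to E(\sigma)$.
\end{lemma}

\begin{proof}
Let $q(s)=h(\sigma'(s),\cdot)$, and let $w(t,s)\in T_{\sigma(s)}Y$ be the
vector which is dual to $q(s)$ with respect to $g_t$. By the definition of $h$,
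the mean of $w(\cdot,s)$ is $\sigma'(s)$. Hence
$$\beta(t,s)=\int_0^t\big(w(r,s)-\sigma'(s)\big)\,dr$$
is $L$-periodic in $t$. In particular $\beta$ and its covariant derivative with
respect to $s$ are bounded.

We use the exponential map and the connection of $h$. Let $a_\ep(s)$ be the
parallel field along $\sigma$ with
$a_\ep(1)=\exp_{\sigma(1)}^{-1}(x_\ep)-\ep\beta(1/\ep,1)$, where the inverse is
taken near the origin. Then $a_\ep\to0$. Put
$$\zeta_\ep(s)=\ep\beta(s/\ep,s)+s\,a_\ep(s),\qquad
\sigma_\ep(s)=\exp_{\sigma(s)}\zeta_\ep(s).$$
The curve $\sigma_\ep$ has the required endpoints. Uniformly in $s$ we have
$$\zeta_\ep(s)\to0,\qquad
\frac{D\zeta_\ep}{ds}=w(s/\ep,s)-\sigma'(s)+o(1).$$
Along the zero section, the differential of $\exp:TY\to Y$ is the sum of the
horizontal and the vertical component. Hence the distance in $TY$ between
$\sigma_\ep'(s)$ and $w(s/\ep,s)$ tends to zero uniformly. Since
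$g_t(w,w)=g_t^*(q,q)$, we obtain
$$A_\ep(\sigma_\ep)=\frac12\int_0^1g^*_{s/\ep}\big(q(s),q(s)\big)\,ds+o(1).$$
By (\ref{eqn:mean}) this converges to $\frac12\int_0^1h^*(q,q)\,ds=E(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $y:[0,1]\to Y$ be a geodesic of $h$, of arbitrary speed, and let $\sigma$
be a smooth curve with the same endpoints. Choose $y_\ep$ by Lemma
\ref{lem:extremal}, and then $\sigma_\ep$ by Lemma \ref{lem:competitor} with
$x_\ep=y_\ep(1)$. Lemma \ref{lem:minimal} gives
$A_\ep(y_\ep)\le A_\ep(\sigma_\ep)$, and in the limit $E(y)\le E(\sigma)$. Thus
every geodesic segment of the complete metric $h$ is minimizing. A geodesic does
not minimize beyond a conjugate point, so there are none.
\end{proof}


\section{Normal abelian subgroups}

The next lemma is a consequence of the known straightness of abelian subgroups
(see \cite{CS}, \cite{IK}). We give a short proof which covers the Finsler case.

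\begin{lemma} \label{lem:normal}
Let $M$ be a closed Finsler manifold without conjugate points. Then every
normal abelian subgroup $A$ of $\Ga=\pi_1(M)$ is finitely generated, and its
centralizer has finite index in $\Ga$.
\end{lemma}

\begin{proof}
For $\ga\in\Ga$ let $\ell(\ga)$ be the minimal length of a closed curve in the
free homotopy class of $\ga$. This function is invariant under conjugation, and
there is a $\delta>0$ with $\ell(\ga)\ge\delta$ for $\ga\ne1$. A shortest closed
curve lifts to an axis of $\ga$, and axes are minimizing. Therefore
$\ell(\ga)=\lim_{j\to\infty}d(x,\ga^jx)/j$ for every $x$ in the universal cover.
It follows that $\ell$ is positively homogeneous and subadditive on $A$.

Since $M$ is aspherical, $A$ is torsion free and has rank $r\le\dim M$. Thus
$A\subset A\otimes\Q\subset\R^r$. The function $\ell$ extends to a positively
homogeneous, subadditive and hence Lipschitz function on $A\otimes\Q$, and then
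to $\R^r$. As $\ell\ge\delta$ on $A\setminus\{0\}$, the group $A$ is discrete in
$\R^r$, and so it is a lattice.

Every ray from the origin passes arbitrarily close to nonzero lattice points.
Hence $\ell$ is positive on $\R^r\setminus\{0\}$, and its sublevel sets in $A$
are finite. So each of the finitely many generators of $A$ has only finitely
many conjugates.
\end{proof}


\section{Proof of the Theorems and Corollaries}

Let $X$ be the universal cover of $M$, with $\Ga$ acting by deck
transformations.

\begin{proof}[Proof of Theorem \ref{thm:center}]
We construct diffeomorphisms $X\cong Y_j\times\R^j$, where $Y_j$ is simply
connected and has a metric without conjugate points, and where $\Ga$ acts by
the product of a cocompact isometric action on $Y_j$ and an action by
translations on $\R^j$. We start with $Y_0=X$.

Suppose that $Y_{j-1}$ has been constructed, and that some $z_j\in Z$ does not
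act as the identity on it. Section \ref{sec:central} gives
$Y_{j-1}\cong Y_j\times\R$, and we call the new coordinate $t_j$. We equip $Y_j$
with the averaged metric $h_j$. By (\ref{eqn:action}) and Proposition
\ref{prop:main} this has the required properties.

The dimension drops in each step. So after some number $k$ of steps $Z$ acts
trivially on $Y:=Y_k$. Here $k\ge1$, because $Z$ is nontrivial. The metric
$$g'=h_k+dt_1^2+\dots+dt_k^2$$
is Riemannian, has no conjugate points, descends to $M$, and satisfies (1) and
(2).

Let $\tau:\Ga\to\R^k$ be the translation part. Since $Z$ acts freely and
properly on $X$ and trivially on $Y$, the restriction of $\tau$ to $Z$ is
injective with discrete image. The element $z_j$ acts trivially on $Y_j$. Hence
the coordinates of $\tau(z_j)$ with index greater than $j$ vanish, while the
$j$-th coordinate is positive. Thus $\tau(Z)$ spans $\R^k$. It is therefore a
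lattice, and $Z\cong\Z^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Apply Theorem \ref{thm:center} to $Z=\Z^k$, and put $T^k=\R^k/\tau(Z)$. The
group $G$ acts properly and cocompactly on $X/Z=Y\times T^k$, and hence on $Y$.
As $G$ is torsion free, it acts freely on $Y$. So $N=Y/G$ is a closed Riemannian
manifold without conjugate points.

Choose a smooth function $\rho$ on $Y$ with compact support such that
$\sum_{\ga\in G}\rho(\ga^{-1}y)=1$, and put
$$f(y)=\sum_{\ga\in G}\rho(\ga^{-1}y)\,\tau(\ga).$$
Then $f(\ga y)=f(y)+\tau(\ga)$ for $\ga\in G$. The diffeomorphism
$(y,a)\mapsto(y,a-f(y))$ of $Y\times\R^k$ commutes with $Z$, and it conjugates
the action of $G$ to an action on the first factor only. It induces the desired
diffeomorphism $M\to N\times T^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
By Lemma \ref{lem:normal} we may pass to a finite cover and assume that the
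normal abelian subgroup $A\cong\Z^k$ is central. The homomorphism
$\tau:\Ga\to\R^k$ is injective on $A$. So $A$ embeds in $H_1(\Ga;\Z)$ modulo
torsion, and there is a homomorphism $\lambda:\Ga\to\Z^k$ which is injective on
$A$. The subgroup $\lambda^{-1}(\lambda(A))=\ker\lambda\times A$ has finite
index in $\Ga$. Now apply Theorem \ref{thm:product} to the corresponding cover.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
(1) By Theorem \ref{thm:product} we have $M\cong N\times T^k$ and
$M'\cong N'\times T^k$. The factors $N$ and $N'$ are closed, orientable and
aspherical, have dimension at most three, and have isomorphic fundamental
groups. Such manifolds are diffeomorphic. In dimension three this is a
consequence of geometrization, see Section 2.1 of \cite{AFW}.

(2) We use that $\al$ is a ring homomorphism on spin bordism, and in particular
additive under connected sums \cite{H}. Let $M=(Q\times S^1)\#\Sigma$, and let
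$z\in\pi_1(M)$ be the class of $S^1$. The spin structures on $M$ form two orbits
under the group
$$H=\{u\in H^1(M;\Z/2)\mid u(z)=0\}.$$
They are represented by the products of the given spin structure on $Q$ with the
two spin structures on $S^1$. For both representatives
$$\al(M)=\al(Q)\,\al(S^1)+\al(\Sigma)\ne0.$$

Assume that $M$ has a metric without conjugate points. By Theorem
\ref{thm:product} we have $M\cong N\times S^1$, where the circle again
represents $z$. The manifold $N$ is spin. The products of its spin structures
with the bounding spin structure on $S^1$ form a full $H$-orbit. All of them
extend over $N\times D^2$, so $\al$ vanishes on this orbit. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $g^{(0)}=g$, and let $g^{(j)}=h_j+dt_1^2+\dots+dt_j^2$ be the metric on $M$
after $j$ steps. The $j$-th step replaces a metric $g_{t_j}+dt_j^2$ on $Y_{j-1}$
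by $h_j+dt_j^2$. The density of the volume of $g^{(j-1)}$ with respect to that
of $g^{(j)}$ is a function on $M$, given by
$$J=(\det g^*_{t_j})^{-1/2}\,(\det h_j^*)^{1/2}.$$
The function $P\mapsto(\det P)^{-1/2}$ is strictly convex on positive definite
matrices. By Jensen's inequality the mean of $J$ over a period of $t_j$ is at
least $1$. Equality holds everywhere only if $g_{t_j}=h_j$ for all $t_j$.

The flow of $\partial/\partial t_j$ descends to $M$ and preserves $g^{(j)}$. So
$J$ and its mean have the same integral over $(M,g^{(j)})$. Hence
$\vol(M,g^{(j-1)})\ge\vol(M,g^{(j)})$, with equality only if
$g^{(j-1)}=g^{(j)}$. This proves the inequality, and shows that equality implies
$g=g'$.

Conversely, let $g$ have the properties (1)--(3). Then the axes of $z_1$ are
parallel lines in the Euclidean factor. So the first step leaves the metric
unchanged, and $Z$ acts on $Y_1=Y\times\R^{k-1}$ by translations of the second
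factor. By induction $g'=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:angle}]
Let $x,p,y\in X$ with $d(x,p)=L$ and $d(x,y)\ge2L$. Let $\theta$ be the angle of
this triangle at $x$, and put
$$e(x,p,y)=d(x,p)+d(p,y)-d(x,y).$$
We claim that there is a constant $C_0$, depending only on $M$ and $L$, with
\begin{equation} \label{eqn:excess}
C_0^{-1}\theta^2\le e(x,p,y)\le C_0\theta^2.
\end{equation}

For the upper bound, move $y$ along the geodesic towards $x$ until $d(x,y)=2L$.
This does not decrease $e$. Now $d(p,y)\ge L$, so $e$ is a smooth nonnegative
function of the two unit vectors at $x$. It vanishes when they coincide, and the
bound follows from the compactness of $M$.

For the lower bound, extend the geodesic from $y$ to $x$ by the length $L$ to a
point $x'$. The extension is minimizing. Hence $d(p,y)\ge L+d(x,y)-d(x',p)$,
that is, $e\ge2L-d(x',p)$. Let $-\kappa^2<0$ be a lower curvature bound for $M$.
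Toponogov's theorem for the hinge $x',x,p$, whose angle is $\pi-\theta$, gives
$$\cosh(\kappa\,d(x',p))\le\cosh(2\kappa L)-\sinh^2(\kappa L)\,(1-\cos\theta).$$
This implies the lower bound in (\ref{eqn:excess}).

Now let $c$ be a unit speed geodesic of $X$, and let
$\theta(t)=\angle(\dot c(t),V)$. For $t-s\ge2L$ put $x=c(s)$ and $y=c(t)$. Since
$d(zx,y)=d(z^{-1}y,x)$, we have
$$e(x,zx,y)=e(y,z^{-1}y,x).$$
The angles of these two triangles at $x$ and at $y$ are $\theta(s)$ and
$\theta(t)$. By (\ref{eqn:excess}) each of them is at most $C_0$ times the
other. Comparing with a third, distant time, we obtain
$\theta(t)\le C_0^2\,\theta(s)$ for all $s,t$.

For small $\delta>0$, the orbits which meet $\{\theta<\delta\}$ thus form a
nonempty open invariant subset of the unit tangent bundle which is not dense.
So the flow is neither topologically transitive nor ergodic.
\end{proof}

By Theorem \ref{thm:volume}, what remains of the center problem can be stated as
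follows.

\medskip
{\bf Open Question}: Let $(M,g)$ be a closed Riemannian manifold without
conjugate points whose fundamental group has nontrivial center. Is
$\vol(M,g')\ge\vol(M,g)$?


\end{document}
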